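\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{exampleIntro}{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Hilb}{\mathbf{Hilb}_{p(t)}^{n}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fA}{\mathfrak{A}}
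\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}

\title[Rational chain connectedness of the Hilbert scheme]{A short proof that the Hilbert scheme is rationally chain connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a monomial ideal $J$ that is not lexicographic we attach a nilpotent linear operator $N$, which replaces one monomial factor by another, such that $(1+TN)J$ is an ideal for every value of $T$. This gives a short proof, in any characteristic, that the Hilbert scheme of projective space is rationally chain connected. The proof uses no Borel-fixed ideals, generic coordinates, syzygies or regularity bounds.

Then we return to the approach of Kambe and Lella. We prove directly that their Borel deformations are flat. We show that their Borel graph can be disconnected, and that it becomes connected once one condition is dropped from the definition of adjacency.
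\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Grothendieck's Hilbert scheme $\Hilb$ is the projective scheme whose points are the subschemes of $\PP^n$ with Hilbert polynomial $p(t)$ \cite{Grothendieck}. Hartshorne proved that it is connected, by joining its points with chains of rational curves \cite{HartshorneThesis}. Several other proofs have been given since then.

These proofs first specialize to a Borel-fixed ideal and then travel among Borel-fixed ideals towards the lexicographic one. Hartshorne and Pardue \cite{Pardue} alternate distractions, or polarizations, with new specializations to Borel-fixed ideals. Mall \cite{Mall} (see also \cite{Fumasoli}) constructs a sequence of binomial ideals in two stages, passing through a normal form. Peeva and Stillman \cite{PeevaStillman} construct from the generators of a strongly stable ideal a binomial ideal with two initial ideals, and restore strong stability by taking a generic initial ideal. Kambe and Lella \cite{KL}, building on \cite{Lella}, define an adjacency relation on strongly stable ideals, obtain a rational curve for each adjacent pair by lifting the Eliahou--Kervaire syzygies, and search for a spanning tree of the resulting \emph{Borel graph}.

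In this paper we work with arbitrary monomial ideals, and we deform the whole ideal instead of a set of generators. The following example shows how.

\begin{exampleIntro}
Let $J=(x_2^2,x_1x_2,x_1^2)\subset\kk[x_0,x_1,x_2]$. It is not lexicographic, since it contains $x_1^2$ and not $x_0x_2$. Let $N$ be the linear operator that sends $x_1^2w$ to $x_0x_2w$ for every monomial $w$ and kills the monomials not divisible by $x_1^2$. The map $1+TN$ is invertible, so $(1+TN)J$ has the same dimension as $J$ in each degree. Although $1+TN$ is not a ring homomorphism, this subspace is an ideal, namely $(x_2^2,\,x_1x_2,\,x_1^2+Tx_0x_2)$. For $T=1$ its initial ideal is the lexicographic ideal $(x_2^2,x_1x_2,x_0x_2,x_1^3)$.
\end{exampleIntro}

The same thing happens in general, provided that the two monomials exchanged have the smallest possible degree.

\begin{theoremIntro}[Definition \ref{def:critical} and Theorem \ref{thm:exchange}]
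Let $J$ be a monomial ideal, and let $u>v$ (lexicographically) be monomials of the same degree with $(J:v)\not\subseteq(J:u)$, this degree being minimal. If $N$ is the operator that replaces a factor $v$ by $u$, then $(1+TN)J$ is a flat family of ideals.
\end{theoremIntro}

The proof is the single identity \eqref{eq:key}, and flatness needs no separate argument. Alternating these deformations with the passage to the initial ideal, we obtain the main result, which is \cite[Theorem 5.8]{KL} without the assumption of characteristic $0$.

\begin{theoremIntro}[Theorem \ref{thm:chain}]
Over any algebraically closed field, $\Hilb$ is rationally chain connected.
\end{theoremIntro}

Apart from the existence of the Hilbert scheme, the only result quoted in the proof is the flat degeneration of an ideal to its initial ideal. In particular the theorems of Galligo and Gotzmann are not used, and Macaulay's theorem on the existence of lexicographic ideals comes out as a consequence. Unlike \cite{Pardue}, the argument gives no explicit bound on the length of the chain.

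Two ingredients are borrowed. The choice of a pair $(u,v)$ of minimal degree comes from the proof of the Kruskal--Katona theorem by $UV$-compressions, usually attributed to Daykin and to Bollob\'as and Leader (see \cite{mathlib} for that proof and \cite{AAK} for a related one). Moving a monomial ideal by a linear map that is not multiplicative is the principle behind distractions, and maps of this kind also occur in the work of Murai and Peeva \cite{MuraiPeeva}. The closest earlier proofs are the binomial ones of \cite{Mall,PeevaStillman}. The new point, as far as we know, is that minimality of the degree alone makes $(1+TN)J$ an ideal.

The rest of the paper is not needed for the main result and concerns the Borel graph. We give a direct proof of the flatness theorem \cite[Theorem 3.5]{KL}, under a weaker hypothesis. We also explain why our chain does not follow the Borel graph: the intermediate statements \cite[Theorem 5.4 and Corollary 5.6]{KL} need a correction.

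\begin{theoremIntro}[Theorem \ref{thm:borelFlat}, Propositions \ref{prop:isolated} and \ref{prop:repair}]
Two strongly stable ideals with the same Hilbert polynomial that differ by the translation of a set of monomials are joined by a binomial flat family over $\PP^1$. The graph formed by all such pairs is connected. Its subgraph formed by the Borel adjacent pairs can be disconnected.
\end{theoremIntro}

\medskip

\paragraph{\bf Organization} Section \ref{sec:preliminaries} fixes notation and states the two facts that we quote. Section \ref{sec:exchange} constructs the deformations, and Section \ref{sec:connectedness} deduces the main result. Section \ref{sec:borel} deals with Borel deformations and the Borel graph.

\section{Preliminaries}\label{sec:preliminaries}

Let $\kk$ be an algebraically closed field of any characteristic, and let $\kk[\xx]=\kk[x_0,\ldots,x_n]$. All ideals are homogeneous in $\xx$, and $I_d$ is the piece of degree $d$ of $I$. The symbol $>$ denotes the graded lexicographic order with $x_0<\cdots<x_n$, and $\In(I)$ is the initial ideal for this order. A monomial ideal $J$ is \emph{lexicographic} if $v\in J$ implies $u\in J$ whenever $u>v$ are monomials of the same degree. The Hilbert polynomial of $I$ means that of $\kk[\xx]/I$; if it is $p(t)$, we write $[I]\in\Hilb$ for the point defined by $\Proj\kk[\xx]/I$.

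We write $I\sim I'$ if there is an ideal $\mathcal I\subset\kk[T][\xx]$, with quotient flat over $\kk[T]$, that specializes to $I$ and to $I'$ at two values of $T$. In this case $I$ and $I'$ have the same Hilbert function. We use two standard facts.
\begin{enumerate}
\item[\it (F1)] If $I\sim I'$, then $[I]$ and $[I']$ lie in the image of a morphism $\PP^1\to\Hilb$. Indeed, $\mathcal I$ defines a morphism $\mathbb A^1\to\Hilb$, which extends to $\PP^1$ because $\Hilb$ is projective \cite{Grothendieck}.
\item[\it (F2)] $I\sim\In(I)$ for every ideal $I$ \cite[Proposition 15.16 and Theorem 15.17]{Eisenbud}.
\end{enumerate}

For monomial ideals $J,J'$ with the same Hilbert function, we write $J'\succeq J$ if, for all $d$ and $k$, the $k$-th largest monomial of $J'_d$ is at least the $k$-th largest monomial of $J_d$. This is the partial order of \cite{BCR}, taken in each degree.

\section{Exchange deformations}\label{sec:exchange}

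In this section $J$ is a monomial ideal that is not lexicographic. So there are monomials $u>v$ of the same degree with $v\in J$ and $u\notin J$; in particular $(J:v)\not\subseteq(J:u)$.

\begin{definition}\label{def:critical}
A \emph{critical pair} for $J$ is a pair of monomials $u>v$ of the same degree such that $(J:v)\not\subseteq(J:u)$, and whose degree is minimal among such pairs. Its \emph{exchange operator} is the linear map $N:\kk[\xx]\to\kk[\xx]$ given on monomials by
\[
N(m)=\begin{cases} um/v,&\text{if } v\mid m,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{definition}

We fix a critical pair $(u,v)$. Its exchange operator preserves degrees and sends each monomial to $0$ or to a larger monomial, so it is nilpotent in each degree.

\begin{lemma}\label{lem:critical}
The monomials $u$ and $v$ are coprime, and $(J:v/x)\subseteq(J:u)$ for every variable $x$ dividing $v$.
\end{lemma}
\begin{proof}
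If a variable $x$ divided both, minimality would give $(J:v/x)\subseteq(J:u/x)$, and taking the colon by $x$ would give $(J:v)\subseteq(J:u)$. So $u$ and $v$ are coprime. As $u>v$, some variable $x_j$ of $u$ is then larger than all the variables of $v$.

Let $x\mid v$. If $v=x$, the inclusion reads $J\subseteq(J:u)$. Otherwise, choose a divisor $u'$ of $u$ of degree $\deg u-1$ that is divisible by $x_j$. Then $u'>v/x$, and minimality gives $(J:v/x)\subseteq(J:u')\subseteq(J:u)$.
\end{proof}

\begin{theorem}\label{thm:exchange}
Extend $N$ to $\kk[T][\xx]$ by $\kk[T]$-linearity, and let $\varphi=1+TN$. Then $\varphi(J[T])$ is an ideal of $\kk[T][\xx]$, with quotient free over $\kk[T]$. In particular, $(1+N)J$ is an ideal and $J\sim(1+N)J$.
\end{theorem}
\begin{proof}
Let $m\in J$ be a monomial, let $x$ be a variable, and put $\delta=N(xm)-xN(m)$. We claim that
\[
\delta\in J\qquad\text{and}\qquad N(\delta)=0.
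\]
If $v\mid m$ or $v\nmid xm$, then $\delta=0$. In the remaining case $xm=vw$ for a monomial $w$ with $x\nmid w$, and $\delta=uw$. Thus $x\mid v$ and $w\in(J:v/x)$, so $\delta\in J$ by Lemma \ref{lem:critical}. Moreover, $x$ divides $v$ but neither $u$ nor $w$, so $v\nmid\delta$ and $N(\delta)=0$.

It follows that
\begin{equation}\label{eq:key}
x\,\varphi(m)=xm+TN(xm)-T\delta=\varphi(xm-T\delta)\in\varphi(J[T]).
\end{equation}
Hence $\varphi(J[T])$ is an ideal. Since $N$ is nilpotent in each degree, $\varphi$ is an automorphism of the graded $\kk[T]$-module $\kk[T][\xx]$. The quotient by $\varphi(J[T])$ is therefore isomorphic to the free module $(\kk[\xx]/J)[T]$. For the last assertion, set $T=0$ and $T=1$.
\end{proof}

\begin{corollary}\label{cor:step}
The monomial ideal $J'=\In\big((1+N)J\big)$ satisfies
\[
J\sim(1+N)J\sim J',\qquad J'\succeq J,\qquad J'\neq J.
\]
\end{corollary}
\begin{proof}
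The first assertion is Theorem \ref{thm:exchange} together with {\it (F2)}. Let $m_1>\cdots>m_k$ be the $k$ largest monomials of $J_d$. Their images under $1+N$ span a space of dimension $k$ in which only monomials $\geq m_k$ occur. This space has $k$ distinct leading monomials, and they belong to $J'_d$. So $J'\succeq J$. Finally, there is a monomial $w$ with $vw\in J$ and $uw\notin J$, and $uw$ lies in $J'$ because it is the leading monomial of $(1+N)(vw)=vw+uw$.
\end{proof}

\begin{example}
Minimality of the degree cannot be omitted. For $J=(x_1)\subset\kk[x_0,x_1,x_2]$ and the pair $(x_2^2,x_1^2)$, the space $(1+N)J$ would contain $x_1$ but not $x_1^2$. The critical pair of this ideal is $(x_2,x_1)$.
\end{example}

\section{Connectedness of the Hilbert scheme}\label{sec:connectedness}

\begin{theorem}\label{thm:lex}
For every ideal $I\subset\kk[\xx]$ there is a finite sequence $I\sim\cdots\sim L$ with $L$ lexicographic.
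\end{theorem}
\begin{proof}
Start from $J^{(0)}=\In(I)$. As long as $J^{(k)}$ is not lexicographic, let $J^{(k+1)}$ be the ideal obtained from it by Corollary \ref{cor:step}. Suppose that this never stops. In each degree $d$ there are finitely many sets of monomials, and the sequence increases for $\succeq$, so $J^{(k)}_d$ is eventually constant, say equal to $M_d$. Then $M=\bigoplus_d M_d$ is an ideal with the same Hilbert function as every $J^{(k)}$. Being finitely generated, $M$ is contained in $J^{(k)}$ for all large $k$, hence equal to it. This contradicts $J^{(k+1)}\neq J^{(k)}$.
\end{proof}

\begin{theorem}\label{thm:chain}
Any two closed points of $\Hilb$ are joined by a chain of rational curves.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:lex} and {\it (F1)}, every closed point $[I]$ is joined by such a chain to a point $[L]$ with $L$ lexicographic. The piece $L_d$ is determined by its dimension, which is $\binom{n+d}{n}-p(d)$ for large $d$. So the point $[L]$ does not depend on $I$.
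\end{proof}

\begin{remark}
All the ideals in the sequence of Theorem \ref{thm:lex} have the same Hilbert function. We have therefore also proved Macaulay's theorem that every ideal has the Hilbert function of a lexicographic ideal \cite{Macaulay}, and Pardue's theorem that any two ideals with the same Hilbert function are joined by a sequence of deformations over $\mathbb A^1$ \cite{Pardue}.
\end{remark}

\section{Borel deformations}\label{sec:borel}

For monomials $a,b$ of degree $r\geqslant1$, write $a\geq_B b$ if, for every $i$, the degree of $a$ in $x_i,\ldots,x_n$ is at least that of $b$. Equivalently, one can go from $b$ to $a$ through monomials by \emph{elementary moves}, that is, multiplications by $x_{h+1}/x_h$ (perform them in the order $h=0,1,\ldots$). A \emph{Borel set} is a set $\fJ$ of monomials of degree $r$ closed upwards for $\geq_B$; the ideal $(\fJ)$ is then called \emph{strongly stable}. Let $\min c$ be the least index of a variable dividing $c$.

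A monomial of degree $d\geqslant r$ factors uniquely as $mc$ with $\deg c=r$ and $m\in\kk[x_0,\ldots,x_{\min c}]$. Since $c$ is its $\geq_B$-largest divisor of degree $r$, it belongs to $(\fJ)$ exactly when $c\in\fJ$. This gives the well-known formula (cf.~\cite{EK})
\begin{equation}\label{eq:count}
\dim(\fJ)_d=\sum_{c\in\fJ}\binom{d-r+\min c}{\min c},\qquad d\geqslant r.
\end{equation}
For $d>r$, each summand is a strictly increasing function of $\min c$.

\subsection{Flatness}

\begin{definition}\label{def:parallel}
Two distinct Borel sets $\fJ,\fJ'$ of degree $r$ are \emph{parallel} if they generate ideals with the same Hilbert polynomial and there is a Laurent monomial $\tau$ such that
\[
\fJ'\setminus\fJ=\tau\fE,\qquad\text{where }\fE=\fJ\setminus\fJ'.
\]
They are \emph{Borel adjacent} if, in addition, $\fE$ (hence also $\tau\fE$) has a maximum for $\geq_B$.
\end{definition}

The second notion is that of \cite[Definition 3.1]{KL}, with $\tau$ the quotient of the two maxima. The first is essentially Mall's notion of a binomial system, and Theorem \ref{thm:borelFlat} is close to his Gr\"obner basis theorem for such systems \cite{Mall,Fumasoli}.

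\begin{lemma}\label{lem:min}
If $\fJ$ and $\fJ'$ are parallel, then $\min\tau c=\min c$ for all $c\in\fE$.
\end{lemma}
\begin{proof}
Let $x_k$ be the smallest variable occurring in $\tau$. After exchanging $\fJ$ and $\fJ'$ if necessary, its exponent is positive. Then $\min\tau c=\min\{k,\min c\}\leqslant\min c$ for all $c\in\fE$. By \eqref{eq:count}, one strict inequality would make the Hilbert polynomials differ.
\end{proof}

\begin{theorem}\label{thm:borelFlat}
If $\fJ$ and $\fJ'$ are parallel, the subscheme of $\PP^1\times\PP^n$ defined by
\[
G=(\fJ\cap\fJ')\cup\{y_0c+y_1\tau c\mid c\in\fE\}
\]
is flat over $\PP^1$. Its fibers over $[1:0]$ and $[0:1]$ are defined by $(\fJ)$ and $(\fJ')$.
\end{theorem}
\begin{proof}
The second assertion is clear. For the first, fix a point $[y_0:y_1]$ with coordinates in an extension field of $\kk$. By symmetry we may assume $y_0\neq0$. By Lemma \ref{lem:min}, the monomials of each $g\in G$ have a common minimum $\min g$.

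Let $i>h=\min g$ and $\rho=x_i/x_h$. Then $\rho g$ lies in the span of $G$. This is clear for $g\in\fJ\cap\fJ'$. For $g=y_0c+y_1\tau c$ we have $\rho c\in\fJ$ and $\tau\rho c\in\fJ'$; either $\rho c\in\fE$ and $\rho g\in G$, or both monomials lie in $\fJ\cap\fJ'$.

If $x_i$ divides a monomial $m$, then $mg=(m/\rho)(\rho g)$ and $m/\rho<m$. By induction on $m$, the space $(G)_d$ is therefore spanned by the products $mg$ with $m\in\kk[x_0,\ldots,x_{\min g}]$. For a term order in which $\tau c$ is smaller than $c$, the leading monomials of these products are the monomials of $(\fJ)_d$, each taken once. So $\dim(G)_d=\dim(\fJ)_d$. A projective family over an integral Noetherian base whose fibers all have the same Hilbert polynomial is flat \cite[Theorem III.9.9]{AG}.
\end{proof}

\subsection{The Borel graph}

Let $r$ be the Gotzmann number of $p(t)$; every saturated ideal with Hilbert polynomial $p(t)$ is generated in degrees at most $r$ \cite{Gotzmann}. The vertices of the \emph{Borel graph} of $\Hilb$ are the Borel sets of degree $r$ generating an ideal with Hilbert polynomial $p(t)$, and its edges are the Borel adjacent pairs \cite[Definition 4.1]{KL}. The saturated lexicographic ideal gives a vertex, which we denote by $\fL$.

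\begin{proposition}\label{prop:isolated}
Let $p(t)$ be the Hilbert polynomial of the saturated ideal
\[
(x_5^2,\ x_4x_5,\ x_4^2,\ x_3^3x_5,\ x_2x_3^2x_5)\subset\kk[x_0,\ldots,x_5].
\]
The set $\fJ$ of its monomials of degree $r$ is an isolated vertex of the Borel graph, and $\fJ\neq\fL$. In particular, this Borel graph is disconnected.
\end{proposition}
\begin{proof}
We have $r\geqslant4$, and one checks on the generators that $\fJ$ is a Borel set. It contains $x_0^{r-2}x_4^2$ and not $x_0^{r-1}x_5$, so $\fJ\neq\fL$. The $\geq_B$-maximal monomials outside $\fJ$ are
\[
a_1=x_1^{r-3}x_3^2x_5,\qquad a_2=x_2^{r-2}x_3x_5,\qquad a_3=x_3^{r-1}x_4.
\]
Suppose that $\fJ'$ is Borel adjacent to $\fJ$, and let $b$ be the maximum of $\fE$. The maximum $\tau b$ of $\fJ'\setminus\fJ$ is maximal outside $\fJ$, so it is some $a_k$. By Lemma \ref{lem:min}, $\min b=k$. Also $b\not\geq_B a_k$, since $b\notin\fJ'$.

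Every monomial of $\fJ$ with minimum $3$ is $\geq_B a_3$, so $k\in\{1,2\}$. Every multiple of $x_3^2x_5$ of degree $r$ with minimum $k$ is $\geq_B a_k$, so $b\in(x_4,x_5)^2$. Hence $c=x_0^{r-2}x_4^2$ satisfies $c\leq_B b$ and lies in $\fE$. As $x_0$ does not occur in $\tau=a_k/b$, the set $\fJ'\setminus\fJ$ contains $\tau c=x_0^{r-2}q$, where $q$ is a monomial of degree $2$ outside $(x_4,x_5)^2$.

\textit{Case $k=1$.} Replacing $x_0$ and $x_1$ by $x_2$ in $\tau c$ gives an element of $\fJ'\setminus\fJ$ with minimum $2$. It is not $\leq_B a_1$, a contradiction.

\textit{Case $k=2$.} From $b\not\geq_B a_2$ we get $x_5\nmid b$, so $q=x_ix_5$ with $i\leqslant3$. Then $a_1\geq_B\tau c$, so $a_1\in\fJ'\setminus\fJ$. But $a_1\not\leq_B a_2$, a contradiction.
\end{proof}

The obstruction is the requirement that $\fE$ have a maximum. Without it the graph is connected, in agreement with Mall's results \cite{Mall}. This too follows from choosing an exchange of minimal degree.

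\begin{proposition}\label{prop:repair}
Every vertex $\fJ\neq\fL$ is parallel to a vertex $\fJ'$ with $\tau>1$ in the lexicographic order. Hence every vertex is joined to $\fL$ by a sequence of parallel pairs.
\end{proposition}
\begin{proof}
The second assertion follows from the first, since each step replaces monomials of degree $r$ by larger ones.

\underline{\textit{Step 1: construction.}} Take monomials $a>b$ of degree $r$ with $a\notin\fJ$ and $b\in\fJ$, and let $x_j$ be the largest variable occurring in $a/b$. Let $\pi$ be the map on monomials of degree $r$ that replaces $x_0,\ldots,x_{j-1}$ by $x_{j-1}$. Call its fibers \emph{blocks}, and order them by comparing their images under $\geq_B$. A block is determined by the exponents of $x_j,\ldots,x_n$. The move $x_{h+1}/x_h$ stays within a block if $h+1<j$, and leads to a higher block otherwise.

Since $\pi(a)>_B\pi(b)$, there are blocks $\fA>\fB$ such that $\fA$ is maximal among the blocks not contained in $\fJ$, and $\fB$ is minimal among the blocks meeting $\fJ$. Consider the quotients of an element of $\fA\setminus\fJ$ by an element of $\fB\cap\fJ$, written in lowest terms. All of them are lexicographically greater than $1$. Choose such a quotient $\tau=u/v$ with $\deg u$ minimal and, subject to this, lexicographically largest. Put
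\[
\fE=\{c\in\fB\cap\fJ\mid\tau c\in\fA\setminus\fJ\},\qquad\fJ'=(\fJ\setminus\fE)\cup\tau\fE.
\]

\underline{\textit{Step 2: $\fJ'$ is a Borel set.}} Let $\rho=x_{h+1}/x_h$. We first note that
\begin{equation}\label{eq:claim}
c\in\fB\cap\fJ\ \text{ and }\ \rho\tau c\in\fA\setminus\fJ\qquad\Longrightarrow\qquad c,\ \rho c\in\fE.
\end{equation}
Indeed, the hypothesis forces $h+1<j$, and $\rho\tau>\tau$ is one of the quotients above. By the choice of $\tau$, there is no cancellation in $x_{h+1}u/(x_hv)$, so $x_hv\mid c$. Thus $\rho c$ and $\tau c$ are monomials. As $\fJ$ is a Borel set, $\rho c\in\fB\cap\fJ$ and $\tau c\in\fA\setminus\fJ$, which proves \eqref{eq:claim}.

Now let $m\in\fJ'$ be such that $\rho m$ is a monomial. If $m\in\fJ\setminus\fE$, then $\rho m\in\fJ\setminus\fE$: otherwise $\rho m\in\fE$, so $m\in\fB$ by the minimality of $\fB$, and $m\in\fE$ by \eqref{eq:claim}. If $m=\tau c$ with $c\in\fE$, then $\rho m$ lies in a block $\geq\fA$. By the maximality of $\fA$, either $\rho m\in\fJ\setminus\fE$ or $\rho m\in\fA\setminus\fJ$, and in the latter case $\rho m\in\tau\fE$ by \eqref{eq:claim}.

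\underline{\textit{Step 3: the Hilbert polynomial.}} Let $c\in\fE$. Some $x_l$ with $l<j$ divides $u$, for otherwise $\pi(\tau c)>_B\pi(c)$ would give $\tau c\geq_B c$ and $\tau c\in\fJ$. Suppose that $h=\min c<\min\tau c$. Then $x_h\mid v$ and $h<l$, so $(x_h/x_l)\tau c\in\fA\setminus\fJ$. Its quotient by $c$ is $(u/x_l)/(v/x_h)$, against the minimality of $\deg u$. Hence $\min\tau c\leqslant\min c$, and \eqref{eq:count} gives $\dim(\fJ')_d\leqslant\dim(\fJ)_d=\dim(\fL)_d$ for $d\geqslant r$. Conversely, by Theorem \ref{thm:lex} some lexicographic ideal has the Hilbert function of $(\fJ')$, and it contains $\fL$ because $|\fJ'|=|\fL|$. So equality holds, and $\fJ'$ is parallel to $\fJ$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.4]{KL} the lexicographic order is replaced by any term order $\Omega$ for which some vertex is a segment, that is, consists of the $\Omega$-largest monomials of degree $r$. Proposition \ref{prop:repair} does not extend to this setting. Give $x_0,\ldots,x_5$ the weights $0,0,5,12,12,12$, and let $\Omega$ compare by degree, then by weight, then lexicographically. Let $W_s$ be the ideal spanned by the monomials of weight at least $s$. Modulo the regular sequence $x_0,x_1$, the quotients by $W_{24}$ and by $(x_5)+W_{25}$ have Hilbert functions $(1,4,4,4,1)$ and $(1,3,6,3,1)$. So both ideals have Hilbert polynomial $14t-14$. The first gives a segment for $\Omega$; let $\fJ$ be the vertex given by the second.

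Suppose that $\fJ'$ is parallel to $\fJ$ with $\tau>_\Omega1$. The elements of $\fE$ have weight less than $25$, so they are multiples of $x_5$, and therefore $c=x_0^{r-1}x_5\in\fE$. Write $\tau c=x_0^iw$ with $x_0\nmid w$. Then $x_1^iw\in\fJ'\setminus\fJ$, so $x_0^{r-1-i}x_1^ix_5\in\fE$, and Lemma \ref{lem:min} forces $i=r-1$. Thus $w$ is a variable and $\tau=w/x_5\leq_\Omega1$, a contradiction.
\end{remark}

\end{document}
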